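\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bM{{\mathbb M}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Th}{Th}
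\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\SW}{SW}

\title{Equivariant self-joins and Borsuk-Ulam-incompatible\\ compact nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu and D\k{a}browski showed that a non-trivial compact abelian group violates the classical Borsuk-Ulam conjecture of Baum-D\k{a}browski-Hajac if and only if it is torsion-free profinite. We prove the same for all compact nilpotent groups, and for their extensions with profinite quotient of finite virtual cohomological dimension. The counterexamples admit equivariant maps $X*X\to X$. Among torsion-free pro-$p$ quotients, the dimension hypothesis is also necessary.
\end{abstract}

\noindent MSC 2020: 22C05; 20E18; 20J06; 57S10; 55M20; 55P35; 55Q40

\section*{Introduction}

Compact spaces are Hausdorff, actions are continuous and on the left, and joins $X*Y$ carry the diagonal action. For ordinary groups and spaces, \cite[Conjecture 2.3, Type 1]{bdh} reads as follows.

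\begin{conjecture}[BDH]\label{cj}
If a non-trivial compact group $\bG$ acts freely on a non-empty compact space $X$, then no continuous map $X*\bG\to X$ is equivariant.
\end{conjecture}

Chirvasitu and D\k{a}browski disproved this. They show that a group violating the conjecture must be torsion-free and profinite \cite[Corollary 1.11 and its proof]{cd}, and that the converse holds for non-trivial \emph{abelian} groups \cite[Theorem 0.2]{cd}. Our main result extends that classification. Write $\bG_0$ for the identity component of $\bG$.

\begin{theorem}\label{th:main}
Let $\bG$ be a non-trivial compact group. Assume that $\bG$ is nilpotent or, more generally, that $\bG/\bG_0$ has a closed nilpotent normal subgroup with quotient of finite virtual cohomological dimension. Then these conditions are equivalent.
\begin{enumerate}[(a),wide]
\item $\bG$ acts freely on a product $X$ of non-empty compact polyhedra admitting an equivariant map $X*X\to X$.
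\item Conjecture \ref{cj} fails for $\bG$.
\item $\bG$ is a torsion-free profinite group.
\end{enumerate}
\end{theorem}

There is no restriction on the nilpotency class or on the number of generators. The restriction on the quotient is needed, in the following strong sense.

\begin{theorem}\label{th:sharp}
Every torsion-free profinite group $\bH$ with $\cd_p\bH=\infty$ acts on $A\cong\bZ_p^{\bN}$ so that Conjecture \ref{cj} holds for the torsion-free profinite group $A\rtimes\bH$.
\end{theorem}

Together, the two theorems give:

\begin{corollary}
Let $\bH$ be a torsion-free pro-$p$ group. Conditions (b) and (c) are equivalent for all non-trivial compact groups surjecting onto $\bH$ with nilpotent kernel if and only if $\cd\bH<\infty$.
\end{corollary}

In particular, ``nilpotent'' cannot be replaced by ``solvable'' in Theorem \ref{th:main}. We do not obtain a group-theoretic criterion valid for all compact groups, nor do we claim that $X$ can be a power of a sphere, as it can in the abelian case.

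The nilpotent case does not reduce to quotients of finite cohomological dimension. Consider the central extension of $\prod_{i\in\bN}(\bZ_px_i\times\bZ_py_i)$ by $\bZ_pz$ with $[x_i,y_i]=z^{p^i}$ and all other pairs of generators commuting. A quotient of finite cohomological dimension is torsion-free and kills a non-trivial element of $\prod_i\bZ_px_i$, so it kills $z$.

We instead treat central extensions by $\bZ_p$ through fibrations whose fibers are circle bundles over $\Omega\bS^3$. These are infinite-dimensional, and compressing them is delicate: by Weingram \cite{wein}, a non-trivial map $\Omega\bS^3\to K(\bZ/p,2)$ does not factor through a finite complex. Section \ref{se:thin} derives the compression we need from the exponent theorems for spheres. Section \ref{se:nil} shows that the extension classes of nilpotent groups lift to cohomotopy, which makes the fibrations available.

The passage from towers to self-maps of products is the shift of \cite[Theorem 1.2]{cd}, and Lemma \ref{le:cd} adapts \cite[Theorem 1.6]{cd}. Nullhomotopic equivariant towers for $\bZ_p$ go back to Floyd (see \cite{dr}). Section \ref{se:sharp} builds on the $K$-theoretic Borsuk-Ulam theorem for cyclic $p$-groups, due to Vick and Bartsch (see \cite{cr,dr}), and on the principle that Frobenius kills higher homotopy groups \cite[\S 11]{bs}.

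\section{Absorbing polyhedra and extensions}

Groups in this section are profinite. A \emph{$\bG$-polyhedron} is a non-empty compact polyhedron on which $\bG$ acts through a finite quotient.

\begin{definition}
A $\bG$-polyhedron $Y_0$ is \emph{absorbing} if there are $\bG$-polyhedra $Y_1,Y_2,\dots$ and $\bG$-maps $Y_{i+1}*Y_{i+1}\to Y_i$. The group $\bG$ has \emph{property} (J) if every $g\ne1$ acts without fixed points on some absorbing $\bG$-polyhedron.
\end{definition}

Finite products of absorbing polyhedra are absorbing, as are their pullbacks along group morphisms. Hence a group that residually has (J) has (J). If $Y$ is absorbing, then for every $n$ there is a $\bG$-map $Y'^{*n}\to Y$ with $Y'$ absorbing.

\begin{lemma}\label{le:J}
\begin{enumerate}[(1),wide]
\item Property (J) implies condition (a) of Theorem \ref{th:main}.
\item A torsion-free group has (J) if one of its open subgroups does.
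\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a sequence $(Y_{g,i})_i$ for every $g\neq1$, with $g$ fixing no point of $Y_{g,0}$. The action on $X:=\prod_{g,i}Y_{g,i}$ is free. The compositions $X*X\to Y_{g,i+1}*Y_{g,i+1}\to Y_{g,i}$ are the components of the required map.

(2) We use Serre's coinduction trick. Let $U$ be the open subgroup and $g\ne1$. Some power $1\ne g^m\in U$ fixes no point of an absorbing $U$-polyhedron $Y_0$, so $g$ fixes no point of $\Map_U(\bG,Y_0)$. That $\bG$-polyhedron is absorbing: take the $\bG$-maps adjoint to the $U$-maps $\Map_U(\bG,Y_{i+1})^{*2}\to Y_{i+1}^{*2}\to Y_i$.
\end{proof}

\begin{lemma}\label{le:cd}
Let $\cd\bH<\infty$ and $d:=\cd\bH+3$. For every open normal $V\le\bH$ and every $n$ there is an $\bH$-map $(\bH/V')^{*n}\to(\bH/V)^{*d}$ for all sufficiently small open normal $V'$.
\end{lemma}
\begin{proof}
The target is $(d-2)$-connected, so for $n=d+1$ the only obstruction is the primary one. It is pulled back, through $\bH/V'$, from a degree-$d$ cohomology class of $\bH/V$. That class dies for small $V'$ because $\mathrm{scd}\,\bH\le\cd\bH+1$ \cite[\S I.3.2]{ser}. Joining with copies of $\bH/V'\to\bH/V$ gives $(\bH/V')^{*(n+1)}\to(\bH/V)^{*n}$ for all $n\ge d$. Now iterate.
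\end{proof}

\begin{proposition}\label{pr:ext}
If a closed normal subgroup $\bK\le\bG$ has (J) and $\cd\bG/\bK<\infty$, then $\bG$ has (J).
\end{proposition}
\begin{proof}
The action on a $\bK$-polyhedron $Z$ extends to $\bK N$ for small open normal $N\le\bG$, with $N$ acting trivially. As a $\bK$-space, $\Map_{\bK N}(\bG,Z)$ is a finite product of conjugates of $Z$. Thus every absorbing $\bK$-polyhedron receives a $\bK$-map from a $\bG$-polyhedron that is absorbing for $\bK$.

Fix $g\ne1$, and take $d$ from Lemma \ref{le:cd} for $\bG/\bK$. Recursively choose $\bG$-polyhedra $Z_i$, absorbing for $\bK$, and $\bK$-maps $\psi_i:Z_{i+1}^{*2d}\to Z_i$. If $g\in\bK$, arrange that it fix no point of $Z_0$. Next choose open normal subgroups $U_i\ge\bK$ so that $\psi_i$ is $U_i$-equivariant and there are $\bG$-maps $(\bG/U_{i+1})^{*2d}\to(\bG/U_i)^{*d}$. If $g\notin\bK$, arrange that $g\notin U_0$.

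Put $Y_i:=(\bG/U_i\times Z_i)^{*d}$. Then $g$ fixes no point of $Y_0$, and we have $\bG$-maps
\[
Y_{i+1}^{*2}\to(\bG/U_{i+1})^{*2d}\times Z_{i+1}^{*2d}\to(\bG/U_i)^{*d}\times Z_{i+1}^{*2d}\to Y_i.
\]
The last one sends $\left(\sum_st_s\,a_sU_i,\ w\right)$ to $\sum_st_s\left(a_sU_i,\ a_s\psi_i(a_s^{-1}w)\right)$.
\end{proof}

\section{Compressing maps into loops on the 3-sphere}\label{se:thin}

Fix a prime $p$. Write $S^n$ for the $p$-localization of $\bS^n$, $S:=S^3$, and $[k]$ for a degree-$k$ self-map of a sphere. Fibers are homotopy fibers, and $T\langle n\rangle$ is the $n$-connected cover of $T$.

Let $J$ be the James construction on $\bS^2$. Its localization is $\Omega S$, its suspension is a wedge of spheres, and $H^*(J)$ is the divided power algebra on a degree-2 class $u$. Let $\lambda$ be the line bundle with $c_1(\lambda)=u$. The localization of its circle bundle is $W:=\Omega(S\langle3\rangle)$.

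We use three known facts.
\begin{enumerate}[(E1),wide]
\item For $n\ge2$ the $p^3$-th power map of $\Omega^2S^{2n+1}$ is homotopic to a composition $\Omega^2S^{2n+1}\xrightarrow{\varphi}S^{2n-1}\xrightarrow{E^2}\Omega^2S^{2n+1}$, with $E^2$ the double suspension. See \cite{cmn} for $p\ge5$, \cite{nei} for $p=3$ and \cite{ther} for $p=2$.
\item The $p^3$-th power map of $\Omega^4S$ is nullhomotopic (James for $p=2$, see \cite{coh}; \cite{sel} for odd $p$).
\item For $n$ a power of $p$, the fiber of the James-Hopf map $H_n:\Omega S\to\Omega S^{2n+1}$ is the localization of the $(2n-2)$-skeleton of $J$. This is the James-Toda fibration, reflecting the freeness of $H^*(\Omega S;\bZ_{(p)})$ over $H^*(\Omega S^{2n+1};\bZ_{(p)})$. By naturality, $H_n\circ\Omega[k]\simeq\Omega[k^n]\circ H_n$.
\end{enumerate}
Since $\varphi E^2\simeq[p^3]$, for maps $g$ into $S^{2n+1}$, $n\geq1$, we have
\begin{equation}\label{eq:desusp}
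\Sigma^2g\simeq *\quad\Longrightarrow\quad[p^3]g\simeq *.
\end{equation}
By induction $p^{3n}$ kills $\pi_i(S^{2n+1})$ for $i\ne2n+1$. So does composition with $[p^{3n+3}]\simeq\varphi\circ p^{3n}\circ E^2$. For maps $g,g'$ from a wedge of spheres to $S^{2n+1}$, therefore,
\begin{equation}\label{eq:wedge}
g,g'\text{ agree on homology}\quad\Longrightarrow\quad[p^{3n+3}]g\simeq[p^{3n+3}]g'.
\end{equation}

Part (2) of the next lemma is known, at least for odd $p$; we include a proof covering all primes.

\begin{lemma}\label{le:thom}
\begin{enumerate}[(1),wide]
\item If $p^3\mid q$, the suspended Thom space $\Sigma\Th(\lambda^{\otimes q})$ maps to $S$ with degree one on each fiber.
\item The $p^9$-th power map of $W$ is nullhomotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ classify pairs $(L,t)$ of a Hermitian line bundle and a map $t:\Sigma\Th(L)\to S$ of degree one on fibers. Thus $Z$ is the Borel construction of the circle acting on the degree-one component of $\Map_*\left((\bC\oplus\bR)^+,S\right)$. Take the universal pair, and let $\eta$ be the Hopf line bundle on $\bS^2$.

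By clutching, extending $t$ from $Z\times *$ to the bundle $L\boxtimes\eta^{\otimes q}$ on $Z\times\bS^2$ amounts to contracting the loop $\bS^1\ni\zeta\mapsto t\circ\zeta^q$ in $\Map_*(\Sigma\Th(L),S)$. Since $t$ trivializes the $p$-local sphere bundle, that mapping space is equivalent to $\Map(Z,\Omega^3S)$. Its fundamental groups are killed by $p^3$, by (E2). Our loop is a $q$-th power, so it contracts.

The extension is classified by a map $Z\times\bS^2\to Z$, which we may take to be the identity on $Z\times*$. It generates an action of the free monoid $J$ on $Z$. An orbit map $J\to Z$ pulls $L$ back to $\lambda^{\otimes q}$, as one checks on $\bS^2$.

(2) Take $q=p^3$ and restrict the adjoint $\Th(\lambda^{\otimes q})\to\Omega S$ to the zero section. This gives $g:J\to\Omega S$ with $g^*u=qu$. It is null on the circle bundle of $\lambda^{\otimes q}$, hence on that of $\lambda$. By \eqref{eq:wedge}, $\Omega[p^6]\circ g\simeq\Omega[p^9]$. The latter is the $p^9$-th power map, $S$ being an $H$-space. So $W\xrightarrow{p^9}W\to\Omega S$ is null, and the first arrow lifts to $K(\bZ_{(p)},1)$. It is null because $W$ is simply connected.
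\end{proof}

Call a map \emph{thin} if it factors, up to homotopy, through a finite-dimensional CW complex. Call a map $f:E\to\Omega S$ from a CW complex \emph{tame} if $E$ has a finite open cover on whose members $qf^*u$ vanishes, for some power $q$ of $p$. It is essential below that the exponent $4$ depends on neither $q$ nor the cover.

\begin{proposition}\label{pr:tame}
If $f$ is tame, then $\Omega[p^4]\circ f$ is thin.
\end{proposition}
\begin{proof}
We may assume that $p^3\mid q$ and that the cover has an even number $m\ge2$ of members. A partition of unity lifts $f$ to the $m$-fold fiberwise join of $\fib(qu)\to\Omega S$. That join is the localization of the sphere bundle $E_m$ of $\xi:=(\lambda^{\otimes q})^{\oplus m}$.

For $n=p^k\ge m$, let $h:\Sigma J\to S^{2n+1}$ be adjoint to $H_n$. By (E3), it suffices to show that $[p^{4n}]h$ is null on $\Sigma E_m$ for large $k$.

Taking the $m$-fold fiberwise smash power of the map in Lemma \ref{le:thom}(1) shows that $\Sigma^{m+1}\Th(\xi)$ is $p$-locally $\Sigma^{3m+1}J_+$, a wedge of spheres. Project onto the summand $S^{2n+m+1}$ and precompose with the zero section. The resulting map $\Sigma^{m+1}J\to S^{2n+m+1}$ is null on $\Sigma^{m+1}E_m$. As the Euler class of $\xi$ is $q^mu^m$, on homology the map agrees with $[\delta]\Sigma^mh$, where
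\[
\delta:=q^m\,n(n-1)\cdots(n-m+1).
\]
By \eqref{eq:wedge}, followed by $m/2$ applications of \eqref{eq:desusp}, $[p^{3n+3m+3}\delta]h$ is null on $\Sigma E_m$. Finally, $v_p(\delta)=mv_p(q)+k+v_p((m-1)!)$, so $3n+3m+3+v_p(\delta)\le4n$ for large $k$.
\end{proof}

For a power $q\geq1$ of $p$, let $F(q)$ be the fiber of the degree-$q$ map $S\to K(\bZ_{(p)},3)$.

\begin{corollary}\label{co:thin}
Let $K$ be a finite complex, $E$ the fiber of a map $K\to F(q)$, and $y:K\to S$ the composition of that map with $F(q)\to S$. Then $E\to\fib(y)\to\fib([p^8]y)$ is thin.
\end{corollary}
\begin{proof}
As $S$ is a suspension, we may write $K=K_+\cup_{K_0}K_-$ with $y$ null on the subcomplexes $K_\pm$. The nullhomotopies identify $\fib([k]y)|_{K_\pm}$ with $K_\pm\times\Omega S$, and the maps between these fibers with $\mathrm{id}\times\Omega[k]$. Write $E_\pm,E_0$ for the corresponding parts of $E$.

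The space $E$ is the fiber of a class in $H^2(\fib(y);\bZ_{(p)})$ restricting to $\pm qu$ on $\Omega S$. So for the coordinates $f_\pm:E_\pm\to\Omega S$, the classes $qf_\pm^*u$ are pulled back from $K_\pm$, and $f_\pm$ are tame.

By Proposition \ref{pr:tame}, $\Omega[p^4]f_+$ factors through a finite-dimensional $D$. Hence $E\to\fib([p^4]y)$ factors, over $K$, through the homotopy pushout
\[
E':=(K_+\times D)\cup_{K_0\times D}E'_-,\qquad E'_-:=(K_0\times D)\cup_{E_0}E_-.
\]
The coordinate $E'_-\to\Omega S$ over $K_-$ is tame on $E_-$. It is also tame on $K_0\times D$, which has finite Lusternik-Schnirelmann category, so it is tame. A second application of Proposition \ref{pr:tame} shows that $E'\to\fib([p^8]y)$ is thin on $E'_-$. Since $E'$ is obtained from $E'_-$ by attaching cells of bounded dimension, the map is thin.
\end{proof}

\section{Nilpotent BDH counterexamples}\label{se:nil}

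Until the final proof of this section, groups are metrizable and pro-$p$, and their cohomology is continuous. A \emph{tower} $B=(B_0\leftarrow B_1\leftarrow\cdots)$ is regarded as an object of the $\infty$-category of pro-spaces, so
\[
\Map(B,B')=\varprojlim_l\varinjlim_k\Map(B_k,B'_l).
\]
Maps of towers are levelwise after reindexing, and pullbacks are computed levelwise. A map $B\to B'$ is \emph{monic} if $B\to B\times_{B'}B$ is an equivalence. Monic maps are stable under composition, base change and limits. For $\bH=\varprojlim\bH_k$, with $\bH_k$ finite quotients, put $B\bH:=(B\bH_k)_k$.

\begin{definition}
A \emph{model} for $\bH$ is a monic map $B\to B\bH$ with $B$ equivalent to a tower of non-empty finite complexes. A \emph{refinement} of $B$ is a model for $\bH$ with a map to $B$ over $B\bH$.
\end{definition}

The existence of a model passes to countable products. It also passes to closed subgroups, by base change along finite covers. The limit of a sequence of successive refinements is a refinement, by diagonalization.

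\begin{lemma}\label{le:model}
A group with a model has (J).
\end{lemma}
\begin{proof}
Represent the model by maps $B_k\to B\bH_k$ from finite polyhedra, and let $Y_k\to B_k$ be the associated principal $\bH_k$-bundles. Every $h\ne1$ acts without fixed points on some $Y_k$.

By monicity, for each $k$ and all large $l$ the two projections of $B_l\times_{B\bH_l}B_l\simeq(Y_l\times Y_l)/\bH_l$ to $B_k$ are homotopic over $B\bH_k$. The projections $Y_l\times Y_l\to Y_k$ are thus $\bH$-homotopic. Such a homotopy is an $\bH$-map $Y_l*Y_l\to Y_k$, so every $Y_k$ is absorbing.
\end{proof}

Let $\phi$ be a self-map of $S$ whose degree $r>1$ is a power of $p$. It induces towers $F^0:=(S\langle3\rangle,\phi)$ and $F^1:=(F(r^k))_k$. Postnikov truncation gives a fiber sequence
\[
F^0\to F^1\to K(\bZ_p,2):=\left(K(\bZ/r^k,2)\right)_k.
\]

\begin{proposition}\label{pr:fiber}
Let $B$ be a model for $\bH$.
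\begin{enumerate}[(1),wide]
\item The fiber of any map $B\to F^0$ is a refinement of $B$.
\item A central extension $\bH'$ of $\bH$ by $\bZ_p$ has a model if the composition $B\to B\bH\to K(\bZ_p,2)$ with its classifying map lifts to $F^1$.
\end{enumerate}
\end{proposition}
\begin{proof}
In either case represent $B\to F^i$ levelwise, with $B_k$ finite. Let $E_k$ be the fibers and $y_k:B_k\to S$ the induced maps. Note that $S\langle3\rangle=F(1)$.

By Corollary \ref{co:thin}, $E_{k+8}\to\fib(y_k)$ factors through a finite-dimensional complex. The fibration $E_k\to\fib(y_k)$ has finite-dimensional fiber $K(\bZ_{(p)},1)$. Pulling it back to that complex shows that $E_{k+8}\to E_k$ is thin.

The fiber $\Omega F^i_k$ of $E_k\to B_k$ is connected with finite homotopy groups, so $E_k$ is equivalent to a complex with finite skeleta. Thus $E_{k+8}\to E_k$ factors through a finite complex, and $E:=(E_k)_k$ is equivalent to a tower of non-empty finite complexes.

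The tower $\Omega F^0=(W,\Omega\phi)$ is contractible by Lemma \ref{le:thom}(2). This says that $*\to F^0$ is monic. In case (1), $E\to B$ is a base change of that map, and we are done. In case (2), $E\to B':=\fib(B\to K(\bZ_p,2))$ is such a base change, and $B'\to B\bH'$ is a base change of $B\to B\bH$. So $E\to B\bH'$ is monic.
\end{proof}

For pointed CW complexes $Z,T$, let $[Z,T]_B$ be the set of components of
\begin{equation}\label{eq:mapB}
\Map_B(Z,T):=\varprojlim_{Z_0\subseteq Z\text{ finite}}\ \varinjlim_k\Map\left(B_k,\Map_*(Z_0,T)\right).
\end{equation}
For even $a\ge4$ let $M^a=\varinjlim_kM^a(p^k)$ be the Moore space with homology $\bZ/p^\infty$ in degree $a$, where $M^a(q):=\bS^a\cup_qe^{a+1}$. Then
\[
\left[M^a,K(\bZ_{(p)},a+3)\right]_B=\pi_0\Map(B,K(\bZ_p,2)).
\]
Call a class in this group \emph{spherical} if it comes from $[M^a,S^{a+3}]_B$ for some such $a$. Below, $\prod'$ denotes the weak product, i.e.\ the union of the finite subproducts.

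\begin{lemma}\label{le:sph}
Let $B$ be a model for $\bH$.
\begin{enumerate}[(1),wide]
\item If a non-zero multiple of $\omega\in H^2(\bH;\bZ_p)$ is spherical on $B$, then the central extension defined by $\omega$ has a model.
\item Let $T:=S^{a+3}\langle a+3\rangle$ and let $I,I'$ be countable sets. Every element of $\left[\bigvee_IM^a,\prod'_{I'}T\right]_B$ is killed by a power of $p$ on some refinement of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A:=\Omega^aS^{a+3}$ and $r:=p^{3a/2}$. Iterating (E1), and using that loop maps commute with power maps, we factor the $r$-th power map of $A$ as $A\xrightarrow{\pi}S\xrightarrow{E^a}A$. Then $\phi:=\pi E^a$ has degree $r$. The map $\pi$ gives equivalences of towers $(A,r)\simeq(S,\phi)$ and $(A\langle3\rangle,r)\simeq F^0$.

(1) An element of $[M^a,S^{a+3}]_B$ is a map from $B$ to the tower $\left(\fib(r^k:A\to A)\right)_k$. Via $\pi$ this tower maps to $(\fib\phi^k)_k$, and so to $F^1$. Its terms are simply connected, so its maps to $K(\bZ_p,2)$ are determined on $\pi_2$. The one through $F^1$ is therefore $\pm r$ times the fundamental class.

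By Proposition \ref{pr:fiber}(2), the extension defined by a non-zero multiple of $\omega$ has a model. It contains the extension defined by $\omega$ as a closed subgroup.

(2) First let $I$ and $I'$ be singletons. There is an exact sequence
\[
\pi_0\Map\left(B,\Omega(A\langle3\rangle)\right)\to[M^a,T]_B\to\pi_0\Map\left(B,(A\langle3\rangle,r)\right).
\]
By Proposition \ref{pr:fiber}(1), any given element of the last term dies on a refinement. The first term is killed by $p^9r$, because the $r$-th power map of $\Omega(A\langle3\rangle)$ factors through $W$ by loop maps. So the exponent $p^9r$ works for every element.

Given this uniform exponent and countably many successive refinements, it remains to treat $\xi\in[M^a,\prod'_{I'}T]_B$. Represent $\xi$ by points of the spaces $\Map_B(M^a(p^k),\prod'_{I'}T)$ and paths expressing their compatibility. Each point and each path involves only finitely many factors. So $\xi$ is in the image of the natural homomorphism
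\[
\prod_{i\in I'}\left[M^a/M^a(p^{k(i)}),\,T\right]_B\to\left[M^a,\textstyle\prod'_{I'}T\right]_B
\]
for some finite-to-one function $k:I'\to\bZ_{\ge0}$. Each $M^a/M^a(p^{k(i)})$ is equivalent to $M^a$, so the first case applies to every factor.
\end{proof}

To produce spherical classes, consider the $\infty$-categories
\[
\cC(B):=\mathrm{Ind}\Big(\varinjlim_k\mathrm{Fun}(B_k,\mathcal S^{\mathrm{fin}}_*)\Big),\qquad
\cD(B):=\mathrm{Ind}\Big(\varinjlim_k\mathrm{Fun}(B_k,\mathrm{Perf}\,\bZ)\Big),
\]
generated by local systems of finite pointed complexes and of perfect complexes respectively. Pointed CW complexes give constant objects of $\cC(B)$, with mapping spaces \eqref{eq:mapB}. Discrete $\bH$-modules give objects of $\cD(B)$, and short exact sequences give triangles.

The \emph{Spanier-Whitehead category}
\[
\SW(B):=\varinjlim\left(\cC(B)\xrightarrow{\Sigma}\cC(B)\xrightarrow{\Sigma}\cdots\right)
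\]
is stable \cite[\S C.1.1]{sag}, and reduced chains give an exact functor $h:\SW(B)\to\cD(B)$. We use $\SW(B)$ rather than spectra because each of its morphisms, even between infinite wedges, is defined after finitely many suspensions.

For countable $I$ put $\bM_I:=\Sigma^{-a}\bigvee_IM^a$, so that $h\bM_I=(\bZ/p^\infty)^{\oplus I}$; drop the subscript when $I$ is a singleton. An object of $\SW(B)$ is \emph{unipotent} if it is built from objects $\bM_I$ by finitely many extensions.

\begin{lemma}\label{le:unip}
For unipotent $C,C'\in\SW(B)$, the following hold after refining $B$ and multiplying the given morphism by a power of $p$.
\begin{enumerate}[(1),wide]
\item Every morphism $hC\to\Sigma hC'$ lifts to $C\to\Sigma C'$.
\item Every morphism $C\to\Sigma^2C'$ killed by $h$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By the four lemma, the conjunction of (1) and (2), over all refinements, passes to extensions in either variable. So let $C=\bM_I$ and $C'=\bM_{I'}$.

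Put $Z:=\bigvee_IM^a$ and $V:=\bigvee_{I'}S^{a+3}$. The pinch map $\Sigma^{a+2}\bM_{I'}\to V$ has a wedge of rational spheres as cofiber, and suspensions of $Z$ map trivially to such wedges. So we may replace $\Sigma^{a+2}\bM_{I'}$ by $V$, in both $\SW(B)$ and $\cD(B)$. Consider the fiber sequence
\[
\textstyle\prod'_{I'}T\to V':=\prod'_{I'}S^{a+3}\to K:=K\left(\bZ_{(p)}^{\oplus I'},a+3\right).
\]
The inclusion $\Sigma V\to\Sigma V'$ has a retraction, adjoint to the ordered product of coordinates $V'\to\Omega\Sigma V$.

A morphism as in (1) is an element of $\pi_1\Map_B(Z,K)$. Its boundary in $[Z,\prod'T]_B$ can be killed by Lemma \ref{le:sph}(2). It then lifts to $V'$, and we apply the retraction.

A morphism as in (2) is represented, for large even $a$, in $[Z,V]_B$. Its image in $[Z,V']_B$ lifts to $[Z,\prod'T]_B$, so it can be killed in the same way. The retraction then shows that the morphism vanishes in $\SW(B)$.
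\end{proof}

Nilpotency enters through the following form of the polynomiality of Mal'cev coordinates. Let $P_n\subseteq C(\bH,\bZ_p)$ consist of the functions annihilating the $(n+1)$-st power of the augmentation ideal of $\bZ[\bH]$. The group acts on $P_n$ by right translation, and $P_0=\bZ_p$.

\begin{lemma}\label{le:poly}
If $\bH$ is torsion-free and nilpotent, every $\omega\in H^2(\bH;\bZ_p)$ dies in $H^2(\bH;P_n)$ for some $n$.
\end{lemma}
\begin{proof}
Let $\bG$ be the central extension. The upper central series of $\bH$ gives a central series $\bG=\bG^0\ge\cdots\ge\bG^c=\bZ_p\ge\bG^{c+1}=1$ with torsion-free factors. Put $\Gamma_0=\Gamma_1:=\bG$ and $\Gamma_w:=\bG^i$ for $2^{i-1}<w\le2^i$, so that $[\Gamma_v,\Gamma_w]\le\Gamma_{v+w}$.

Write $\partial_gf(x):=f(gx)f(x)^{-1}$. Call $f:\bG\to\bG$ \emph{polynomial} if $\partial_{g_1}\cdots\partial_{g_m}f$ takes values in $\Gamma_{w_1+\cdots+w_m}$ whenever $g_s\in\Gamma_{w_s}$. By the Lazard-Leibman theorem \cite[Appendix B]{gtz}, such maps form a group under pointwise multiplication. They are also closed under pointwise limits.

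Each $\bG^i/\bG^{i+1}$ is a countable product of copies of $\bZ_p$. Lift its basis to a finite or null sequence $(x_{ij})_j$ in $\bG^i$. Starting with $f_0:=\mathrm{id}$, define continuous maps $f_i:\bG\to\bG^i$ by
\[
f_{i+1}:=\Big(\prod_jx_{ij}^{a_{ij}}\Big)^{-1}f_i,\qquad a_{ij}:=j\text{-th coordinate of }f_i\bmod\bG^{i+1}.
\]
If $f_i$ is polynomial, the derivatives of $a_{ij}$ of total weight exceeding $2^i$ vanish. So each $x_{ij}^{a_{ij}}$ is polynomial, and hence so is $f_{i+1}$. Thus $t:=f_c:\bG\to\bZ_p$ has vanishing $(2^c+1)$-fold differences, and $t(gz)=t(g)+z$ for $z\in\bZ_p$.

Let $\sigma:\bH\to\bG$ be the section with $t\sigma=0$. Then $\omega$ is represented by $\omega(x,y):=t(\sigma(x)\sigma(y))$. The function $\omega_y:=\omega(-,y)$ pulls back to $g\mapsto t(g\sigma(y))-t(g)$, so it lies in $P_{2^c}$. The cocycle identity reads $\omega(y,y')=y\omega_{y'}-\omega_{yy'}+\omega_y$, which exhibits $\omega$ as a coboundary.
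\end{proof}

\begin{theorem}\label{th:nil}
Every torsion-free nilpotent metrizable pro-$p$ group has a model.
\end{theorem}
\begin{proof}
We induct on the class, a point being a model for the trivial group. The center of the group is a countable power of $\bZ_p$, and the quotient $\bH$ is torsion-free. So the group embeds in a countable product of central extensions of $\bH$ by $\bZ_p$. Let $B$ be a model for $\bH$. By Lemma \ref{le:sph}(1), it suffices to show that each $\omega\in H^2(\bH;\bZ_p)$ has a non-zero multiple that is spherical on a refinement.

Take $n$ from Lemma \ref{le:poly} and put $N_i:=(P_i/P_0)\otimes\bZ/p^\infty$. The $P_i$ are closed and pure in $C(\bH,\bZ_p)$. Hence $0=N_0\le\cdots\le N_n$ are countable discrete modules, whose successive quotients are divisible with trivial action.

For a divisible $p$-torsion discrete module $N$, morphisms $\bZ/p^\infty\to\Sigma^sN$ in $\cD(B\bH)$ form the group $H^s(\bH;\varprojlim_kN[p^k])$. Since $\omega$ comes from $H^1(\bH;P_n/P_0)$, it factors in $\cD(B)$ as
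\begin{equation}\label{eq:yoneda}
\bZ/p^\infty\to\Sigma N_n\to\Sigma^2\bZ/p^\infty.
\end{equation}

Now invert $p$ in all morphism groups, and refine $B$ as needed. We claim that $N_i\cong hC_i$ for a unipotent $C_i$. Given $C_{i-1}$, Lemma \ref{le:unip}(1) lifts the extension class $N_i/N_{i-1}\to\Sigma N_{i-1}$ to some $\bM_I\to\Sigma C_{i-1}$, and we take $C_i$ to be the fiber.

The same lemma lifts both arrows in \eqref{eq:yoneda}. Their composition is a morphism $\bM\to\Sigma^2\bM$ lifting $p^e\omega$ for some $e$. Followed by the pinch map, it is represented in $[M^a,S^{a+3}]_B$ for large even $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Restricting one join factor to an orbit gives (a) $\Rightarrow$ (b). The implication (b) $\Rightarrow$ (c) is the result of \cite{cd} recalled in the Introduction.

For (c) $\Rightarrow$ (a), Lemma \ref{le:J} and Proposition \ref{pr:ext} reduce us to proving (J) for a torsion-free nilpotent profinite group $\bK$. As $\bK$ is the product of its Sylow subgroups, we may assume it is pro-$p$. Given an open normal $V_0$, compactness provides open normal $V_{i+1}\le V_i$ with $g^p\in V_{i+1}\Rightarrow g\in V_i$. The quotient $\bK/\bigcap_iV_i$ is metrizable and torsion-free, so it has (J) by Theorem \ref{th:nil} and Lemma \ref{le:model}. These quotients separate the points of $\bK$.
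\end{proof}

\section{Quotients of infinite cohomological dimension}\label{se:sharp}

Let $\bH$ be torsion-free profinite with $\cd_p\bH=\infty$. The letters $U,V$ denote open normal subgroups. By compactness, for all $V$ and $n\geq1$ there is $V'\le V$ with
\begin{equation}\label{eq:roots}
h^n\in V'\quad\Longrightarrow\quad h\in V.
\end{equation}
Put $Q(V,j):=\{0,\infty\}*(\bH/V)^{*j}$, based at $\infty$. It is $(j-1)$-connected. So it receives an $\bH$-map fixing $0$ and $\infty$ from any finite $\bH$-complex of dimension $\le j$ with fixed points $0,\infty$ and all other isotropy groups inside $V$.

For a spectrum $R$ and $Q=Q(V,j)$, set
\[
R_t^{\bH}(Q):=\varinjlim_U\pi_t(R\wedge Q)^{h(\bH/U)}.
\]
An element $c\in\pi_0R$ and the inclusion $\{0,\infty\}\subset Q$ define a class $c_Q\in R^{\bH}_0(Q)$.

\begin{lemma}\label{le:frob}
For all $V$ and $j$ there are $V'$ and an $\bH$-map $Q(V',j)\to Q(V,pj)$, fixing $0$ and $\infty$, that vanishes on $(H\bF_p)^{\bH}_t$ for all $t>0$.
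\end{lemma}
\begin{proof}
Take $V'$ from \eqref{eq:roots} with $n=p$. Put $Q:=Q(V',j)$, and let $D:=Q^{\wedge p}/(\bZ/p)$ be its cyclic smash power. If $h$ fixes a point of $D$ other than $0,\infty$, then $h^p$ fixes all of its coordinates, so $h\in V$. Hence $D$ maps to $Q(V,pj)$, and it suffices to prove the vanishing for the diagonal $Q\to D$.

On reduced simplicial $\bF_p$-chains, the diagonal is the map $M\to(M^{\otimes p})_{\bZ/p}$, $m\mapsto m^{\otimes p}$. Indeed, both maps are linear and they agree on simplices. This map factors equivariantly through the diagonal $M\to M^{\wedge p}$ of pointed simplicial sets. So on a homotopy fixed point space $\mathcal M$ of $M$, it factors through $\mathcal M\to\mathcal M^{\wedge p}$. The latter kills $\pi_t$ for $t>0$, because $\bS^t\to\bS^{pt}$ is null.
\end{proof}

\begin{lemma}\label{le:nonzero}
Let $\bigoplus_t\pi_tR$ be a finite $p$-group and $0\ne c\in\pi_0R$. For every $j\geq1$ there is $V$ with $c_{Q(V,j)}\ne0$.
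\end{lemma}
\begin{proof}
First let $R=H\bF_p$. Then $c_{Q(V,j)}$ is, up to a unit, the inflation to $\bH$ of the Yoneda class of the augmented chain complex
\[
0\to\widetilde H_{j-1}\to C_{j-1}\to\cdots\to C_0\to\bF_p\to0
\]
of $(\bH/V)^{*j}$. The $C_i$ are free, so every degree-$j$ class with coefficients in an $\bF_p[\bH/V]$-module is a pushforward of this one. Since $\cd_p\bH\ge j$, for suitable $V$ some such class has non-zero inflation \cite[\S I.3.1]{ser}.

In general, replace $R$ by $\tau_{\le0}R$ and induct on the order of $\bigoplus_t\pi_tR$. Choose a fiber sequence $R'\to R\to\Sigma^{-t}H\bF_p$, $t\geq0$, whose second map is onto on the lowest homotopy group of $R$. If that map does not kill $c$, the first case applies.

Otherwise $c$ lifts to $0\ne c'\in\pi_0R'$. Choose $V$ with $c'_{Q(V,pj)}\ne0$, and $V'$ from Lemma \ref{le:frob}. If $c_{Q(V',j)}$ vanished, $c'_{Q(V',j)}$ would come from $(H\bF_p)^{\bH}_{t+1}(Q(V',j))$. Its image $c'_{Q(V,pj)}$ would then be zero, a contradiction.
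\end{proof}

Let $\mu_q\subset\bS^1$ be the group of $q$-th roots of unity. The group $\bH\times\mu_q$ acts on $\bC^{\bH/V}$, and on the torus $(\bS^1)^{\bH/V}$, by permutation and scaling.

\begin{proposition}\label{pr:torus}
For every power $q>1$ of $p$ and every $d\ge1$ there are $j$ and $V$ such that, for all $U\le V$, there is no $\bH$-invariant map
\[
f:(\bH/U)^{*(j+1)}\times(\bS^1)^{\bH/V}\to\bC^d\setminus\{0\}\quad\text{with}\quad f(y,\zeta w)=\zeta^{q/p}f(y,w)\quad(\zeta\in\mu_q).
\]
\end{proposition}
\begin{proof}
Put $m:=dq/p$, $j:=2m+1$ and $\Lambda:=\bS^j/\mu_q$. By \cite[\S 2.7]{at},
\[
K^0(\Lambda)=\bZ[x]/\left(x^q-1,(1-x)^{m+1}\right),
\]
with $x$ the line bundle whose sections are the $\mu_q$-maps $\bS^j\to\bC$. The Euler class $c:=(1-x^{q/p})^d$ has non-zero image in $\bZ[\zeta]/(1-\zeta)^{m+1}$, for $\zeta$ a primitive $q$-th root of unity. That ring is killed by $p^{m+1}$, so $c$ is non-zero in $\pi_0R$ for
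\[
R:=\tau_{\le0}\left(\Map(\Lambda_+,ku)/p^{m+1}\right).
\]
Lemma \ref{le:nonzero} gives $Q:=Q(V_0,j)$ with $c_Q\ne0$. Choose $V\le V_0$ with $h^{j!}\in V\Rightarrow h\in V_0$, and write $P:=\bH/V$.

Suppose $f$ exists, and put $Y:=(\bH/U)^{*(j+1)}$. The vectors in $\bC^P$ with at most $j$ zero coordinates form a $2j$-connected space. It receives an equivariant map $\sigma$ from the free $2j$-dimensional $(\bH/U\times\mu_q)$-complex $Y\times\bS^j$. After rescaling, at most $j$ coordinates of $\sigma$ have modulus below $2$ at any point.

The functions $\min(1,\max(0,2-|\sigma_s|))$, $s\in P$, then define an $\bH$-map
\[
\rho:Y\times\Lambda\to D:=\left\{w\in[0,1]^P:\ |\mathrm{supp}\,w|\le j\right\}\big/\left\{\max w=1\right\}.
\]
Away from $0$ and the collapsed point $\infty$, isotropy groups in $P$ have order at most $j$. So $D$ maps to $Q$. We obtain an $\bH$-map $\rho':Y\times\Lambda\to Q$ that equals $\infty$ where $\min_s|\sigma_s|\le1$. Scaling in the cube gives an equivariant homotopy from $\rho'$ to the constant map $0$.

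Where $\min_s|\sigma_s|>0$, the map $f\left(y,(\sigma_s/|\sigma_s|)_s\right)$ is a nowhere-vanishing section of $(x^{q/p})^{\oplus d}$, so $c$ vanishes there. The map $(Y/\bH)\times\Lambda\to\bZ\times BU$ representing $c$ is thus homotopic to a map $c'$ that equals the base point where $\min_s|\sigma_s|\ge1$. Consequently
\[
c\wedge0\ \simeq\ c'\wedge\rho'\ =\ *\qquad\text{as $\bH$-maps }Y\times\Lambda\to(\bZ\times BU)\wedge Q.
\]
Since $\Map(\Lambda_+,ku)\wedge Q\simeq\Map(\Lambda_+,ku\wedge Q)$, the homotopy fixed point representing $c_Q$ is null on $Y$. Now $E(\bH/U)$ is obtained from $Y$ by attaching free cells of dimension greater than $j$, while $\pi_t(R\wedge Q)=0$ for $t>j$. So $c_Q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For $k\ge1$ take $j_k,V_k$ from Proposition \ref{pr:torus} with $(q,d)=(p^k,k)$. Put $P_k:=\bH/V_k$, and let $\mathbf 1_k\in\bZ_p^{P_k}$ be the constant function. With $\bH$ fixing $z$, define
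\[
A:=\Big(\bZ_pz\times\prod_k\bZ_p^{P_k}\Big)\Big/\Big\{\sum_ka_k(\mathbf 1_k-p^kz):\ a_k\in\bZ_p\Big\},\qquad\bG:=A\rtimes\bH.
\]
The relations eliminate one coordinate from each $\bZ_p^{P_k}$, so $A\cong\bZ_p^{\bN}$. Let $\chi$ be the character of $\bG$ that sends $z$ to $e^{2\pi i/p}$ and is trivial on $\bH$ and on all $\bZ_p^{P_k}$.

Suppose $\bG$ acts freely on a non-empty compact $X$ with an equivariant map $X*\bG\to X$. Extending $\chi$ from an orbit and averaging gives a $\chi$-equivariant function on $X$ that does not vanish on that orbit. By compactness there is a $\chi$-equivariant map $X\to\bC^d\setminus\{0\}$ for some $d$. Fix $k:=d$, and write $q:=p^k$, $j:=j_k$, $P:=P_k$ and $n:=j+|P|+1$.

Iterating $X*\bG\to X$ gives a $\bG$-map $\bG^{*n}\to X$, hence a $\chi$-equivariant map $\bG^{*n}\to\bC^d\setminus\{0\}$. Average the latter over $N^n$, acting factorwise on the right, for an open normal $N\le\bG$. For small $N$ no zeros appear, so we have a $\chi$-equivariant map $(\bG/N)^{*n}\to\bC^d\setminus\{0\}$.

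Put $U:=V_k\cap N$. The discrete group
\[
\Gamma:=\left(\bZ^P+\bZ\,q^{-1}\mathbf 1_k\right)\rtimes\bH/U
\]
maps to $\bG/N$, with $q^{-1}\mathbf 1_k\mapsto z$. It acts freely and cellularly on the $(n-1)$-dimensional complex $(\bH/U)^{*(j+1)}\times\bR^P$. That complex therefore maps equivariantly to the $(n-2)$-connected $(\bG/N)^{*n}$, and on to $\bC^d\setminus\{0\}$. The composition is $\bZ^P$-invariant, so it descends to a map of the kind excluded by Proposition \ref{pr:torus}.
\end{proof}

\end{document}
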